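\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[On smoothability of arrangements]{On smoothability of line and plane arrangements in $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-hard to decide whether a nodal union of lines in $\PP^3$ is a limit of smooth curves, and whether a set of double lines of a plane arrangement in general position is a limit of double curves of surfaces with ordinary singularities. The same plane arrangements can always be smoothed symplectically.
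\end{abstract}

\maketitle

\section*{Introduction.}
This article is about smoothing unions of lines and of planes in complex projective $3$-space. The model for such questions is the theory of nodal plane curves. Severi \cite{Sev} showed that the nodes of a general arrangement of lines in $\PP^2$ can be smoothed independently of one another, and by Harris's theorem \cite{H} every nodal plane curve is obtained in this way.

There are two analogues in $\PP^3$. The first is classical. A \emph{stick figure} is a union of lines with only nodes as singularities. It is \emph{smoothable} if it is a flat limit of smooth space curves. Severi hoped to classify space curves by means of stick figures, and this requires knowing which of them are smoothable. Connected reduced curves of arithmetic genus $0$ or $1$ are always smoothable (\cite{T}, \cite{Sa}). Hartshorne and Hirschowitz \cite{HH} found cohomological sufficient conditions, as well as non-smoothable examples. Hartshorne \cite{Ha} answered the converse question, Zeuthen's problem: not every smooth space curve degenerates to a stick figure.

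The second analogue is due to V.~S.~Kulikov and Vik.~S.~Kulikov \cite{KK}. A surface in $\PP^3$ has \emph{ordinary singularities} if each of its singular points has local equation $xy=0$, $xyz=0$ or $x^2=y^2z$. Let $\cP=P_1\cup\dots\cup P_m$ be an arrangement of planes in general position, and $\cD$ a union of some of the lines $L_{ij}=P_i\cap P_j$. A \emph{complete degeneration} with \emph{limit double curve} $\cD$ is a flat family $Y_u$ of surfaces with ordinary singularities over a smooth curve, with special fibre $\cP$, in which the double curves have flat limit $\cD$ and the triple points tend to those of $\cD$. If such a family exists, one says that $\cP$ \emph{can be smoothed outside of} $\cD$. This is always possible for $m\le4$. For larger $m$, numerical necessary conditions and several counterexamples are given in \cite{KK}.

In both settings one would like a criterion. \emph{Which stick figures are smoothable? Which pairs $(\cP,\cD)$ can be smoothed?}

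Our main result is that \emph{both problems are NP-hard} (Theorems \ref{hard} and \ref{hardsurf}). So, unless $\mathrm P=\mathrm{NP}$, neither has a criterion that can be checked in polynomial time. This holds when the arrangement is given by its equations. It also holds when only the combinatorial type is given, whether one asks about the general arrangement of that type or about at least one such arrangement.

The reason is a universality theorem for the Hilbert scheme of $\PP^3$ (\S\ref{univ}). The smoothing parameters of nodes, which are independent in the plane, can be added, copied and multiplied by suitable configurations of lines in space (\S\ref{blocks}). It follows also that there are smoothable stick figures all of whose smoothings have singularities of exponential order (\S\ref{np}). Finally, we solve two problems posed in \cite{KK}. A surface can have inequivalent complete degenerations (\S\ref{fork}, where we also correct a statement of \cite{KK}), and there are pairs $(\cP,\cD)$ that can be smoothed symplectically but not algebraically (\S\ref{sympl}).

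Several of our tools have predecessors. The use of the normal sheaf follows \cite{HH}. Residue relations between smoothing parameters are familiar for contracted components of stable maps (\cite{VZ}, \cite{HL}, \cite{RS}) and underlie Speyer's well-spacedness condition \cite{Sp}. Simulating arithmetic by configurations is the idea behind Mn\"ev's theorem and Vakil's Murphy's law \cite{V}; see \cite{CNS} for a version with logarithmic maps. In contrast to Mn\"ev's theorem, our configurations of a given type form a smooth irreducible variety, and the arithmetic appears only when their nodes are smoothed. The last step of the reduction is in the spirit of Theobald's hardness theorem for intersections of tropical hypersurfaces \cite{Th}.

\section{Obstructions to smoothing in terms of the graph}

\subsection{Stick figures defined by graphs}
Plane arrangements are always in general position: no four planes have a common point. Let $\Gamma$ be a finite simple graph \emph{without triangles}, and let $\cP$ be an arrangement of planes $P_j=\{h_j=0\}$ indexed by its vertices. As in \cite{KK}, put
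$$\cD=\cD(\Gamma,\cP)=\bigcup_{ij\text{ an edge of }\Gamma}L_{ij}.$$
This is a stick figure. Its nodes are the points $p_{jil}=p_{lij}=P_j\cap P_i\cap P_l$, where $j,i,l$ is a path in $\Gamma$. Near $p_{jil}$ the ideal of $\cD$ is $(h_i,h_jh_l)$. We fix a trivialization of $\cO(1)$ near each node.

A vertex $j$ of valence $v_j$ defines a plane curve $C_j=\bigcup_iL_{ij}\subset P_j$ of degree $v_j$, where $i$ runs over the neighbours of $j$. It meets the other lines of $\cD$ in the set
$$B_j=\{p_{jil}:\ j,i,l\text{ is a path starting at }j\}.$$
The points of $B_j$ are smooth points of $C_j$.

\subsection{Smoothing parameters}
Below, $(R,\fm)$ is a complete Noetherian local $\CC$-algebra with residue field $\CC$. We write $f\sim g$ if $f$ is a unit multiple of $g$, or equivalently if $(f)=(g)$. Deformations are flat and embedded in $\PP^3$.

Given a deformation of $\cD$ over $R$, its completed local ring at $p=p_{jil}$ can be written as
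\begin{equation}\label{node}
R[[x,y]]/(xy-s_p),\qquad s_p\in\fm,
\end{equation}
where $x,y$ reduce to $h_j,h_l$. We call $s_p$ the \emph{parameter} of $p$. The curve $\cD$ is smoothable if and only if it has a deformation over $\CC[[t]]$ with all $s_p\ne0$.

\begin{lem}\label{split}
Let $\cD=A\cup A'$ be a partition of the lines of $\cD$.
\begin{itemize}
\item[$(i)$] The deformations of $\cD$ with $s_p=0$ for all $p\in A\cap A'$ are exactly the unions of deformations of $A$ and $A'$ that have a common section through each such $p$.
\item[$(ii)$] Suppose that $A'$ is a line meeting $A$ in a single point $p$. Then the deformations of $\cD$ with $s_p=0$ are formally smooth over the deformations of $A$. In particular, every deformation of $A$ extends to one of them.
\item[$(iii)$] If $A$ is a plane curve, every deformation of $A$ is a plane curve over $R$.
\end{itemize}
\end{lem}
\proof $(i)$ If $s_p=0$, then \eqref{node} separates into the two branches $x=0$ and $y=0$, which gives the two deformations. Conversely, given the two deformations, their scheme-theoretic intersection contains the common sections and has reduced special fibre. By Nakayama's lemma it equals the union of these sections. The Mayer--Vietoris sequence then shows that the union is flat with special fibre $\cD$.

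$(ii)$ One has to choose a section through a smooth point of $A$ and a line through this section. Neither choice is obstructed.

$(iii)$ Both equations of $A$ lift, because $H^1(\cI_A(k))=0$ for all $k$. \qed

\subsection{The normal sheaf}
Let $\sigma=(\sigma_p)$ be a vector of complex numbers indexed by the nodes. Denote by $\delta_j(\sigma)\in H^1(\cO_{C_j}(1))$ the obstruction to finding a section of $\cO_{C_j}(1)$ that is regular outside $B_j$ and has polar part $\sigma_p/h_l$ at each $p=p_{jil}\in B_j$.

Let $\Omega_j$ be a nowhere vanishing section of $\omega_{C_j}(3-v_j)$. By Serre duality, $\delta_j(\sigma)$ is the following functional on forms $Q$ of degree $v_j-4$ on $P_j$:
\begin{equation}\label{delta}
Q\longmapsto\sum_{p\in B_j}c_{j,p}\,Q(p)\,\sigma_p,\qquad c_{j,p}=\operatorname{Res}_p(\Omega_j/h_l)\neq0 .
\end{equation}
In particular, vertices of valence at most $3$ give no obstruction. Put $\delta=(\delta_j)_j$.

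\begin{prop}\label{smooth}
Let $T$ be a set of nodes such that $\delta$ maps the vectors supported on $T$ onto $\bigoplus_jH^1(\cO_{C_j}(1))$. Then the Hilbert scheme is smooth at $\cD$, and the parameters $s_p$, $p\notin T$, are part of a system of formal coordinates on it.
\end{prop}
\proof Let $N$ be the normal sheaf of $\cD$. To a local section $\varphi$ of $N$ associate the sections $\varphi_j=\varphi(h_j)$ of $\cO_{C_j}(1)$, which are defined outside $B_j$. Near $p=p_{jil}$, the section $\varphi$ amounts to two arbitrary functions $\varphi(h_i)$ and $\varphi(h_jh_l)$ on $\cD$. The second of them equals $h_l\varphi_j$ on $L_{ij}$ and $h_j\varphi_l$ on $L_{il}$. Thus $N$ is the sheaf of collections $(\varphi_j)$, with at most simple poles on the sets $B_j$, such that $(h_l\varphi_j)(p)=(h_j\varphi_l)(p)$ at every node. This common value is $ds_p(\varphi)$. We obtain an exact sequence
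$$0\to\bigoplus_j\cO_{C_j}(1)\to N\to\bigoplus_p\CC_p\to0$$
with connecting homomorphism $\delta$. The hypothesis gives $H^1(N)=0$, and it shows that the differentials $ds_p$, $p\notin T$, are linearly independent on $H^0(N)$. Since $\cD$ is a local complete intersection, the proposition follows. \qed\medskip

Taking $T=\emptyset$, we see that $\cD$ is smoothable if all valences are at most $3$.

\subsection{Relations between the parameters}
The equations $\delta_j(\sigma)=0$ concern first order deformations. They have the following counterpart over an arbitrary base.

\begin{lem}\label{res}
Consider a deformation of $\cD$ over $R$, a vertex $j$ with $v_j\ge4$, and an ideal $I\subset\fm$ containing $s_p$ for all $p\in B_j$. Over $R/I$ the curve $C_j$ deforms in a plane $\widetilde P_j$, and the points of $B_j$ deform to sections. There are lifts $\tilde c_p\in R/I$ of the numbers $c_{j,p}$ such that
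$$\sum_{p\in B_j}\tilde c_p\,Q(p)\,s_p=0\quad\text{in }I/I^2$$
for every form $Q$ of degree $v_j-4$ on $\widetilde P_j$. In particular, for every linear functional $\lambda$ on $I/\fm I$, the numbers $\sigma_p=\lambda(s_p)$, $p\in B_j$, satisfy $\delta_j(\sigma)=0$.
\end{lem}
\proof The deformed curve $\widetilde C_j\subset\widetilde P_j$ is given by Lemma \ref{split}. Lift the equation of $\widetilde P_j$ to a linear form $\tilde h$ over $R$ that reduces to $h_j$. Lift $\Omega_j$ to a generator $\widetilde\Omega$ of $\omega_{\widetilde C_j}(3-v_j)$. In the coordinates \eqref{node} at $p\in B_j$ we have $\tilde h=xf+g$, where $f(p)\equiv1\bmod\fm$ and $g$ has coefficients in $I$. Put $\tilde c_p=f(p)\operatorname{Res}_p(\widetilde\Omega/y)$.

To check the identity we may assume that $R$ is Artinian and $I^2=0$. Along $C_j\setminus B_j$ the restriction of $\tilde h$ to the deformation of $\cD$ vanishes modulo $I$. By flatness it is a section of $I\otimes\cO_{\widetilde C_j}(1)$. Near $p$ we have $x=s_p/y$, so this section has polar part $s_pf(p)/y$. Multiply it by $Q\widetilde\Omega$ and apply the residue theorem on $\widetilde C_j$. \qed

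\begin{lem}\label{nak}
Suppose that a subset $T\subset B_j$ imposes independent conditions on forms of degree $v_j-4$ on $P_j$. Then in any deformation the parameters of the points of $T$ lie in the ideal generated by the parameters of the points of $B_j\setminus T$.
\end{lem}
\proof Take $I=(s_p:p\in B_j)$. By Lemma \ref{res} and \eqref{delta}, a functional on $I/\fm I$ that kills $s_p$ for all $p\in B_j\setminus T$ is zero. Now apply Nakayama's lemma. \qed\medskip

For example, if $v_j=4$ and $B_j$ is a single point $p$, then $s_p=0$ in every deformation. This recovers the known fact that a plane quartic with one line attached is not smoothable.

\section{Addition, copying and multiplication of smoothing parameters}\label{blocks}

\subsection{Blocks and circuits}
A \emph{leaf} is a vertex of valence $1$. A \emph{wire} is a path $j,i,l$ whose middle vertex has valence $2$. We identify a wire with its node $p_{jil}$. Our graphs are assembled from three kinds of blocks, each having some input wires and some output wires.

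\begin{itemize}
\item An \emph{adder} is a vertex of valence $4$ with one output and one, two or three inputs. Its remaining neighbours are leaves.
\item A \emph{copier} is a vertex of valence $5$ with one adjacent leaf and four wires. Three of these are called \emph{main}: an input $a$ and two outputs $b_1,b_2$. The fourth is the \emph{spare} output $e$.
\item A \emph{multiplier} is shown in Fig.~1. It has vertices $j,k,l$ of valences $6,4,4$. The vertices $j$ and $k$ have three common neighbours of valence $2$, and $j$ is adjacent to $l$. There is one leaf at $j$ and there are two at $l$. The first input $a$ is attached at $k$, the second input $a'$ at $l$, and the output $b$ at $j$.
\end{itemize}

\begin{figure}[h]
\begin{picture}(290,105)(0,-35)
\put(0,40){\circle{5}}\put(2,40){\line(1,0){286}}\put(290,40){\circle{5}}
\put(30,40){\circle*{3}}\put(60,40){\circle*{4}}
\put(110,40){\circle*{3}}\put(110,60){\circle*{3}}\put(110,20){\circle*{3}}
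\put(60,40){\line(5,2){50}}\put(60,40){\line(5,-2){50}}
\put(160,40){\line(-5,2){50}}\put(160,40){\line(-5,-2){50}}
\put(160,40){\circle*{4}}\put(230,40){\circle*{4}}\put(260,40){\circle*{3}}
\put(160,65){\line(0,-1){73}}\put(160,65){\circle*{3}}
\put(160,15){\circle*{3}}\put(160,-10){\circle{5}}
\put(230,65){\line(0,-1){50}}\put(230,65){\circle*{3}}\put(230,15){\circle*{3}}
\put(55,46){$k$}\put(164,46){$j$}\put(234,46){$l$}
\put(27,27){$a$}\put(257,27){$a'$}\put(165,11){$b$}
\put(130,-35){Fig.\ 1}
\end{picture}
\end{figure}

A \emph{circuit} is a graph obtained from an ordered list of blocks by identifying some outputs with inputs of later blocks. Every other wire ends in a leaf of its own. Such a wire is a \emph{source} if it is an input, and a \emph{sink} if it is an output. Spare outputs are always sinks. A circuit has no triangles, and its valences are at most $6$.

An arrangement is \emph{admissible} if the spare node of each copier is not collinear with any two of its main nodes. This can always be achieved by changing only the planes at the ends of the spare wires. Indeed, if $j,i,l$ is a spare wire, the main nodes do not lie on $L_{ij}$, so $P_l$ has to avoid at most three points of this line.

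In the rest of this section $\cD$ is defined by a circuit and an admissible arrangement. The relations below hold in every deformation of $\cD$.

\subsection{The adder and the copier}
\begin{lem}\label{add}
$(i)$ If $v_j=4$, then $\sum_{p\in B_j}\varepsilon_ps_p=0$ for some units $\varepsilon_p$. Thus the output of an adder is a sum of unit multiples of its inputs.

$(ii)$ In a copier, $s_{b_1}\sim s_{b_2}\sim s_a$ and $s_e=\Delta s_a$ for some $\Delta\in R$. Modulo $s_a$, the element $\Delta$ is a unit multiple of the determinant of the three main sections in the plane of the copier.
\end{lem}
\proof $(i)$ Apply Lemma \ref{res} with $Q=1$ and $I=(s_p:p\in B_j)$, and absorb the terms from $I^2$ into the coefficients.

$(ii)$ Two main nodes and $e$ are never collinear. By Lemma \ref{nak}, the parameter of each main node therefore generates the ideal of all four parameters. Now apply Lemma \ref{res} with $I=(s_a)$, taking for $Q$ the equation of the line through the sections $b_1$ and $b_2$. \qed

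\subsection{The multiplier}
In a multiplier we have
$$B_j=\{p_1,p_2,p_3,q_1,q_2,q_3,b\},\quad B_k=\{p_1,p_2,p_3,a\},\quad B_l=\{o_1,\dots,o_5,a'\}.$$
Here the $p_\nu$ correspond to the three paths from $j$ to $k$, and they lie on the line $L_{jk}$. The $q_\nu$ correspond to the paths beginning with $j,l$, and the $o_\nu$ to the paths beginning with $l,j$. They lie on $L_{jl}$. By general position, none of these points is $L_{jk}\cap L_{jl}$, and $b$ lies on neither line.

\begin{lem}\label{lin}
If $\delta_j(\sigma)=0$, $\delta_k(\sigma)=0$ and $\sigma_a=0$, then $\sigma$ vanishes on $B_j$.
\end{lem}
\proof Taking $Q=h_kh_l$ in \eqref{delta} gives $\sigma_b=0$. Let $\varphi_j,\varphi_k$ be sections on $C_j,C_k$ with the polar parts prescribed by $\sigma$.

Let $A$ be the plane quintic obtained by removing $L_{jl}$ from $C_j$. On $A$ the section $h_k\varphi_j$ is regular, so it is the restriction of a quadratic form $G$. The line $L_{jk}$ meets $A$ in five distinct points, and $G$ vanishes at the two of them other than the $p_\nu$. In the same way, $h_j\varphi_k$ is the restriction to $C_k$ of a quadratic form $G'$, which vanishes at the fourth point of $C_k\cap L_{jk}$.

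Since $G(p_\nu)=\sigma_{p_\nu}=G'(p_\nu)$ for $\nu=1,2,3$, the two forms agree on $L_{jk}$. Their common restriction has three zeros, which are distinct by general position. So it vanishes, and all $\sigma_{p_\nu}$ are zero. Finally, $q_1,q_2,q_3$ impose independent conditions on conics, so all $\sigma_{q_\nu}$ are zero. \qed

\begin{prop}\label{mult}
In a multiplier, $s_{p_\nu}\sim s_{q_\nu}\sim s_a$ for $\nu=1,2,3$, and
\begin{equation}\label{product}
s_b=s_a(\varepsilon s_{a'}+\eta s_a),
\end{equation}
where $\varepsilon$ is a unit and $\eta\in R$.
\end{prop}
\proof Let $I$ be generated by the parameters of the points of $B_j\cup B_k$. Lemmas \ref{res} and \ref{lin}, together with Nakayama's lemma, give $I=(s_a)$.

The only conic through any five of the six points $p_\nu,q_\nu$ is $L_{jk}\cup L_{jl}$, and it does not contain $b$. By Lemma \ref{nak}, the parameter of the sixth point generates the ideal of all parameters on $B_j$. This ideal contains $s_a$, by Lemma \ref{add}$(i)$ at $k$. The first assertion follows.

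Now work over $\bar R=R/I$. The curves $C_j$ and $C_k$ deform in planes $\widetilde P_j$ and $\widetilde P_k=\{\tilde h_k=0\}$, and the sections $p_\nu$ lie in both planes. Let $h$ be an equation of the line in $\widetilde P_j$ through $q_1$ and $q_2$, and put $\Delta=h(q_3)\in\bar R$. Lemma \ref{res} with $Q=h\tilde h_k$ shows that, modulo $s_a^2$, the element $s_b$ is a unit multiple of $\Delta s_a$. It remains to prove that
$$(\Delta)=(s_{a'})\quad\text{in }\bar R.$$

Let $E$ be the plane cubic obtained by removing $L_{jl}$ from $C_l$. It meets the other lines of $\cD$ at $q_1,q_2,q_3$ and $a'$. Over $\bar R/(s_{a'})$ the parameters of these four nodes vanish, so $E$ deforms in a plane. The sections $q_\nu$ lie on the line in which this plane meets $\widetilde P_j$. Hence $\Delta\in(s_{a'})$.

Conversely, over $\bar R/(\Delta)$ the line $\Lambda=\{h=0\}\subset\widetilde P_j$ contains all three sections $q_\nu$. Using Lemma \ref{split}$(i)$, remove the deformation of $C_j$ from that of $\cD$ and attach $\Lambda$ in its place. We get a deformation of the stick figure whose graph is obtained by deleting all edges at $j$ except $jl$. In this graph $l$ still has valence $4$, but now $B_l=\{a'\}$. The family has not changed near $a'$, so Lemma \ref{nak} gives $s_{a'}=0$ in $\bar R/(\Delta)$. \qed

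\subsection{The Hilbert scheme at a circuit}
Call a node \emph{dependent} if it is an output of a block, or one of the nodes $p_\nu,q_\nu,o_1$ of a multiplier. The other nodes are \emph{free}. In particular, sources are free.

\begin{prop}\label{circuit}
The Hilbert scheme is smooth at $\cD$, and the parameters of the free nodes are part of a system of formal coordinates on it.
\end{prop}
\proof We verify the hypothesis of Proposition \ref{smooth} for the set of dependent nodes. Go through the blocks in order. At each block we choose $\sigma$ on its dependent nodes so that its components of $\delta(\sigma)$ take prescribed values. This does not affect the components at earlier blocks.

Such a choice is clearly possible for an adder. It is possible for a copier because its three outputs are not collinear. For a multiplier, the map $(\delta_j,\delta_k)$ on vectors supported on $B_j$ is a map $\CC^7\to\CC^{6+1}$. It is injective by Lemma \ref{lin}, hence bijective. The component $\delta_l$ is then adjusted by means of $o_1$. \qed

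\section{Existence of line arrangements with prescribed equations}\label{univ}

\subsection{The graphs of a system}
A \emph{system} $\cA$ is a list of sets $A_1,\dots,A_r\subset\mathbb Z_{\ge0}^n$, each having two or three elements. We regard their elements $\alpha$ as the exponents of monomials $z^\alpha$ in $z_1,\dots,z_n$. The \emph{size} of $\cA$ is $n+\sum_i\sum_{\alpha\in A_i}(1+|\alpha|)$.

We construct a circuit $\Gamma^+(\cA)$ with sources $\rho$ and $z_k,e_k,e'_k$, $1\le k\le n$. The same letters denote their parameters. Chains of copiers supply as many copies of $\rho$ and of the $z_k$ as are needed below.
\begin{itemize}
\item[1)] For each $k$ take two multipliers. Their first inputs are copies of $z_k$, and their second inputs are $e_k$ and $e'_k$. Feed both outputs and a copy of $\rho$ to an adder, whose output is a sink $E_k$.
\item[2)] For each $i$ and each $\alpha\in A_i$, pass a copy of $\rho$ through $|\alpha|$ successive multipliers, always as the first input. As second inputs use $\alpha_k$ copies of $z_k$, for each $k$. Feed the resulting wires, for all $\alpha\in A_i$, to an adder, whose output is a sink $F_i$.
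\item[3)] For each copier, insert a new one-input adder in each of its three main wires.
\end{itemize}

Let $\Gamma(\cA)$ be obtained from $\Gamma^+(\cA)$ by deleting the end leaves of the sinks $E_k$ and $F_i$. Let $\Gamma'(\cA)$ be obtained by deleting, in addition, the end leaves of all spare outputs. These graphs are connected, their number of vertices is linear in the size of $\cA$, and they can be constructed in polynomial time. Admissibility involves only the planes of $\Gamma(\cA)$.

\begin{thm}\label{universal}
Let $\cP$ be admissible. After adjoining free variables, the completed local ring of the Hilbert scheme at $\cD(\Gamma(\cA),\cP)$ becomes isomorphic to
$$\CC[[z_1,\dots,z_n,g_1,\dots,g_n,\rho,y_1,\dots,y_M]]\big/(\rho-z_kg_k,\ \rho f_i)_{k\le n,\ i\le r},$$
where $f_i=\sum_{\alpha\in A_i}\varepsilon_{i\alpha}z^\alpha$ and the power series $\varepsilon_{i\alpha}$ are units. Here $\rho$ and the $z_k$ are parameters of nodes.
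\end{thm}
\proof Extend $\cP$ to an arrangement for $\Gamma^+(\cA)$, and let $R$ be the completed local ring of the Hilbert scheme at the resulting stick figure. By Lemma \ref{split}$(ii)$, the ring $R/(s_{E_k},s_{F_i})$ is a power series ring over the ring in question. By Proposition \ref{circuit}, $R$ is regular and the sources are among its coordinates.

Lemma \ref{add} and \eqref{product} give $s_{E_k}\sim\rho-z_kg_k$, where
\begin{equation}\label{g}
g_k=\varepsilon_ke_k+\varepsilon'_ke'_k+\eta_kz_k
\end{equation}
with units $\varepsilon_k,\varepsilon'_k$. So $g_k$ can replace $e'_k$ as a coordinate.

Modulo the elements $s_{E_k}$ we have $\rho\in\fm z_k$ for every $k$. Suppose that the inputs of a multiplier satisfy $s_a\in(\rho)$ and $s_{a'}\sim z_k$. Then, in this quotient, \eqref{product} becomes $s_b\sim s_az_k$. By induction, the wire constructed for $\alpha$ in step 2) carries a unit multiple of $\rho z^\alpha$. Hence $s_{F_i}\equiv\rho f_i$ with $f_i$ of the required form. \qed

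\subsection{Conditions for smoothability}
A vector $w\in\mathbb Q_{>0}^n$ is a \emph{solution} of $\cA$ if, for every $i$, the minimum of $\langle\alpha,w\rangle$ over $\alpha\in A_i$ is attained at least twice. A solution is \emph{simple} if each minimum is attained at exactly two elements $\alpha_i,\alpha'_i$, and the $r$ vectors $\alpha_i-\alpha'_i$ are linearly independent.

\begin{thm}\label{crit}
$(i)$ Let $\cD=\cD(\Gamma(\cA),\cP)$ with $\cP$ admissible, or $\cD=\cD(\Gamma'(\cA),\cP)$ with $\cP$ arbitrary. In any smoothing of $\cD$ over $\CC[[t]]$, the vector $(\operatorname{ord}z_1,\dots,\operatorname{ord}z_n)$ is a solution of $\cA$.

$(ii)$ If $\cA$ has a simple solution, then $\cD(\Gamma(\cA),\cP)$ is smoothable for every $\cP$, and $\cD(\Gamma'(\cA),\cP)$ is smoothable for some $\cP$.
\end{thm}
\proof $(i)$ In both cases $\cP$ extends to an admissible arrangement for $\Gamma^+(\cA)$. By Lemma \ref{split}$(ii)$, the smoothing extends to a deformation with $s_{E_k}=s_{F_i}=0$. Since $\rho\ne0$, the proof of Theorem \ref{universal} gives $f_i=0$. The $z_k$ are nonzero and have positive order. So the least order of a term of $f_i$ must occur at least twice.

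$(ii)$ We begin with $\Gamma(\cA)$. The space of arrangements is irreducible, and smoothability is a closed condition on it. We may therefore take a general arrangement for $\Gamma^+(\cA)$. Then no three nodes of $B_j$ are collinear, for any copier $j$.

Scale the simple solution so that all $w_k$ are integers $\ge2$, and choose an integer $N\ge\max w_k+2$. In the ring $R$ of the preceding proof substitute
$$z_k=\zeta_kt^{w_k},\qquad g_k=\zeta_k^{-1}t^{N-w_k},\qquad\rho=t^N,\qquad e_k=t,$$
where the units $\zeta_k\in\CC[[t]]$ are to be found. Send the parameters of the free nodes other than sources to $t^N$, and all remaining coordinates to $0$. Then $s_{E_k}=0$. After division by a power of $t$, the equation $f_i=0$ becomes
$$\varepsilon_{i\alpha_i}(0)\,\zeta^{\alpha_i}+\varepsilon_{i\alpha'_i}(0)\,\zeta^{\alpha'_i}+O(t)=0 .$$
The map $\zeta\mapsto(\zeta^{\alpha_i-\alpha'_i})_i$ is a smooth surjection $(\CC^*)^n\to(\CC^*)^r$. So for $t=0$ these equations have a solution at which their Jacobian has rank $r$. It lifts to $\CC[[t]]$ by the formal implicit function theorem. By Lemma \ref{split}$(i)$ we can now remove the lines attached at $E_k$ and $F_i$, and we obtain a deformation of $\cD(\Gamma(\cA),\cP)$.

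Let us check that all its parameters are nonzero. By \eqref{g}, $e'_k$ has order $1$. The other free nodes have nonzero parameters by construction. The outputs of the multipliers of step 1) have order $w_k+1$, and those of step 2) are unit multiples of monomials in $\rho,z_1,\dots,z_n$. The outputs of one-input adders and of copiers are unit multiples of their inputs. This includes the spare outputs, since the element $\Delta$ of Lemma \ref{add} is a unit. In each multiplier $s_{p_\nu}\sim s_{q_\nu}\sim s_a\neq0$. Finally, $s_{o_1}$ is a sum of unit multiples of $s_{a'},s_{o_2},\dots,s_{o_5}$. The first of these has order less than $N$ and the others have order $N$, so $s_{o_1}\ne0$.

Now consider $\Gamma'(\cA)$. We need an admissible arrangement for $\Gamma^+(\cA)$ in which the main nodes of every copier are collinear. First choose general planes for all vertices except the middle vertices of main wires and the ends of spare wires. Then treat the copiers $j$ in turn. By step 3), the main wires of $j$ end at three distinct adders $l$. Take a general line in $P_j$. Its three intersection points with the planes $P_l$ each lie on only two of the planes chosen so far. A general plane through such a point therefore preserves general position, and we take it as the middle plane of the corresponding wire. Finally, choose general planes at the ends of the spare wires.

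For this arrangement the elements $\Delta_j\in R$ given by Lemma \ref{add}$(ii)$ lie in $\fm$. Move the middle plane of one main wire of $j$ to first order. This gives a tangent vector to the Hilbert scheme on which all $ds_p$ vanish. For a general such motion $d\Delta_j\ne0$ on this vector, while $d\Delta_{j'}=0$ for the other copiers $j'$. Hence the $\Delta_j$, together with the parameters of the free nodes, are part of a system of coordinates.

Repeat the substitution above, including the $\Delta_j$ among the coordinates sent to $0$. Now the spare outputs also have zero parameter, and we remove the lines attached at them as well. All other parameters are nonzero as before. We obtain a smoothing of $\cD(\Gamma'(\cA),\cP)$. \qed

\section{NP-hardness of smoothability of stick figures}\label{np}

\subsection{Reduction from the satisfiability problem}
\begin{thm}\label{hard}
The following problems are NP-hard, already for connected graphs $\Gamma$ without triangles and with valences at most $6$.
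\begin{itemize}
\item[$(a)$] Given $\Gamma$, decide whether $\cD(\Gamma,\cP)$ is smoothable for some $\cP$.
\item[$(b)$] Given $\Gamma$, decide whether $\cD(\Gamma,\cP)$ is smoothable for general $\cP$.
\item[$(c)$] Given $\Gamma$ and an arrangement $\cP$ with integer coefficients, decide whether $\cD(\Gamma,\cP)$ is smoothable.
\end{itemize}
\end{thm}
\proof We reduce from 3-SAT. Given a formula, introduce a variable $z$, a variable for each literal $x_k$ and $\bar x_k$, and a variable $y_c$ for each clause $c$. Let $\cA$ consist of the sets of monomials
$$\{x_k,\ \bar x_k,\ z\},\qquad\{x_k\bar x_k,\ z^3\},\qquad\{\ell_1\ell_2\ell_3,\ z^3y_c\},$$
for all $k$ and for all clauses $c=\ell_1\vee\ell_2\vee\ell_3$.

Let $w$ be a solution, scaled so that $w(z)=1$. The second set gives $w(x_k)+w(\bar x_k)=3$. The first set then forces $\{w(x_k),w(\bar x_k)\}=\{1,2\}$. Declare the literals of weight $2$ to be true. The third set gives
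$$w(\ell_1)+w(\ell_2)+w(\ell_3)=3+w(y_c)>3,$$
so every clause contains a true literal.

Conversely, a satisfying assignment defines a solution in which $w(y_c)$ is the number of true literals in $c$. Each minimum is attained exactly twice. The difference vectors form a triangular system, since they successively introduce the false literals, the true literals and the variables $y_c$. So this solution is simple.

By Theorem \ref{crit}, the formula is satisfiable if and only if $\cD(\Gamma'(\cA),\cP)$ is smoothable for some $\cP$. Moreover, for any fixed admissible $\cP$, it is satisfiable if and only if $\cD(\Gamma(\cA),\cP)$ is smoothable. This proves the theorem for $(a)$ and $(b)$.

For $(c)$ we need an explicit admissible arrangement. The planes
\begin{equation}\label{moment}
X_0+\theta X_1+\theta^2X_2+\theta^3X_3=0,\qquad\theta=1,2,3,\dots,
\end{equation}
are in general position. Assign them to the vertices, treating the ends of the spare wires last. Each of these last planes must avoid at most three points, and a point lies on at most three planes \eqref{moment}. So one of any ten unused values of $\theta$ will do. The construction takes polynomial time, and the coefficients are polynomially bounded. \qed

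\subsection{Singularities of the total space of a smoothing}
\begin{thm}
For every $n\geq1$ there is a connected smoothable stick figure of degree $O(n)$ in $\PP^3$ such that the total space of each of its smoothings has a singular point $xy=t^w$ with $w\ge2^n$.
\end{thm}
\proof Take $\cD(\Gamma(\cA),\cP)$ with $\cP$ admissible, where $\cA$ consists of the sets $\{z_{k+1},z_k^2\}$, $0\le k<n$. The vector $w_k=2^k$ is a simple solution, and every solution is proportional to it. Apply Theorem \ref{crit}. \qed

\section{Smoothability of plane arrangements}

\subsection{Reduction to the double curve}
Let $\Gamma$ be a graph without triangles on $v$ vertices. In this section and the next, $\cP$ consists of $m>2v$ planes, the first $v$ of which define $\cD=\cD(\Gamma,\cP)$. The local equations of $\cD$ show that $F_0=h_1\cdots h_m$ is a section of $\cI_\cD^2(m)$.

\begin{lem}\label{taylor}
For $k\ge2v$ the sheaf $\cI_\cD^2(k)$ is globally generated and has no higher cohomology.
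\end{lem}
\proof The sheaf $\cI_\cD$ is generated by the squarefree monomials in $h_1,\dots,h_v$ that it contains. Indeed, a local monomial generator becomes such a monomial after multiplication by all the $h_i$, $i\le v$, that do not vanish at the point. Hence $\cI_\cD^2$ is generated by monomials dividing $(h_1\cdots h_v)^2$.

The Taylor complex of these monomials \cite[Exercise 17.11]{E} is a finite resolution of $\cI_\cD^2$, because at each point the $h_i$ are either units or part of a system of coordinates. Its terms are sums of sheaves $\cO(-d)$ with $d\le2v$. Both assertions follow. \qed

\begin{lem}\label{bertini}
Let $D\subset\PP^3$ be a reduced curve such that $\cI_D^2(m)$ is globally generated. Outside $\operatorname{Sing}D$, a general section of this sheaf defines a surface with ordinary singularities and double curve $D$.
\end{lem}
\proof (Compare \cite[\S5.2]{KK}.) By Bertini's theorem the surface is smooth outside $D$. Along the smooth part of $D$, its quadratic part is a general member of a space of sections generating a bundle of binary quadratic forms. Such a section vanishes nowhere and is transverse to the discriminant. The points where the form is nondegenerate are normal crossings, and the others are pinch points. \qed

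\begin{prop}\label{reduction}
For $m>2v$, the arrangement $\cP$ can be smoothed outside of $\cD$ if and only if the curve $\cD$ is smoothable. The smoothed surfaces can be chosen irreducible.
\end{prop}
\proof Since $\cD$ has no triple points, the double curves in a complete degeneration form a smoothing of $\cD$.

Conversely, let $D_u$, $u\in U$, be a smoothing of $\cD=D_0$ over a smooth affine curve. It is a family of local complete intersections, so the sheaves $\cI_{D_u}^2$ form a flat family. By Lemma \ref{taylor} and base change we can shrink $U$ so that the spaces $H^0(\cI_{D_u}^2(m))$ form a vector bundle and all the sheaves $\cI_{D_u}^2(2v)$ are globally generated. Choose a section $F_u$ of this bundle that equals $F_0$ at $0$ and is general at one other point. By Lemma \ref{bertini}, after finitely many points of $U\setminus\{0\}$ are removed, the surfaces $F_u=0$ form the required degeneration.

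On the blow-up of $\PP^3$ along $D_u$, with exceptional divisor $E$ and plane class $H$, the class $mH-2E$ is ample because $m>2v$. Its general member is therefore irreducible. \qed\medskip

Combining this proposition with Theorem \ref{hard}, and using \eqref{moment} for the additional planes, we obtain the following result.

\begin{thm}\label{hardsurf}
It is NP-hard to decide whether a given arrangement $\cP$ of planes in general position with integer coefficients can be smoothed outside of a given union $\cD$ of its double lines. If only $m$ and the graph of $\cD$ are given, it is NP-hard to decide whether this is possible for some $\cP$, and also whether it is possible for general $\cP$. \qed
\end{thm}

\subsection{Non-uniqueness of complete degenerations}\label{fork}
Problem 3 of \cite{KK} asks whether all complete degenerations of a given surface have isomorphic graphs. The answer is no. Let the \emph{fork} be the tree with edges $12,13,14,45$.

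\begin{thm}\label{nonunique}
Let $Y$ be a surface of degree $m\ge11$ with ordinary singularities whose double curve is a smooth elliptic quartic. Then $Y$ has a complete degeneration whose graph is the $4$-cycle, and another whose graph is the fork.
\end{thm}
\proof Both graphs define connected stick figures of degree $4$ and arithmetic genus $1$. These are smoothable, since all valences are at most $3$. Let $W$ be the variety of pairs $(Y,D)$ consisting of a surface as in the theorem and its double curve. By Proposition \ref{reduction}, both pairs $(\cP,\cD)$ lie in the closure of $W$. Now $W$ is irreducible, being an open subset of a projective bundle over the family of elliptic quartics. So any point of $W$ can be joined to either pair by an irreducible curve in the closure. Normalize this curve and remove finitely many points. \qed\medskip

The fork is the graph $\Gamma^{4,0}_{3,1,1}$ of \cite{KK}. Theorem 5 of the arXiv version of that paper asserts that it never gives a limit double curve. Theorem \ref{nonunique} shows that this assertion, and Claim 2 deduced from it, are incorrect. The argument there writes $F_u$ as a quadratic expression in two quadrics $Q_1,Q_2$ defining $D_u$, and assumes that the coefficients stay regular at $u=0$. They need not. For instance, take
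$$Q_1=h_1h_4+u^2Q,\qquad Q_2=h_1h_5-uh_2h_3$$
with a general quadric $Q$. Then $u^{-1}(h_5Q_1-h_4Q_2)Q_2$ tends to $h_1h_2h_3h_4h_5$, which has no multiple factor.

\section{Existence of symplectic smoothings}\label{sympl}

Following \cite[\S9.4]{KK}, a compact real four-dimensional subvariety of $\PP^3$ is a \emph{symplectic variety with ordinary singularities} if it is locally either a complex analytic pinch point, or a union of at most three submanifolds, symplectic for the Fubini--Study form, that meet transversally along symplectic surfaces. For such varieties all the obstructions studied above disappear. The theorem also makes precise what we mean by a symplectic smoothing.

\begin{thm}\label{symp}
Let $\Gamma$ be any graph without triangles on $v$ vertices, and let $\cP$ be any arrangement of $m>2v$ planes. There is a smooth family $F_t$ of $C^\infty$ sections of $\cO(m)$, with $F_0=h_1\cdots h_m$, such that $Y_t=\{F_t=0\}$ is a symplectic variety with ordinary singularities for all small $t\ne0$. Its double curve is smooth. Near the nodes of $\cD$ these double curves form a holomorphic smoothing of $\cD$, and elsewhere they converge smoothly to $\cD$.
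\end{thm}
\proof Let $G$ be a general section of $\cI_\cD^2(m)$. By Lemmas \ref{taylor} and \ref{bertini}, for small $t\ne0$ the surface $F_0+tG=0$ has ordinary singularities and double curve $\cD$ outside the nodes of $\cD$. We modify it in a small ball around each node.

Choose coordinates and a trivialization on the ball such that $F_0=xyz$ and $\cI_\cD=(z,xy)$. Write $G=Az^2+Bxyz+Cx^2y^2$. Global generation gives $A(0)\ne0$, so we may assume that $\partial(Az)/\partial z$ does not vanish on the closed ball. Let $\chi$ be a smooth function supported in the ball and equal to $1$ near its centre. Put
$$w=xy+t^2\chi,\qquad F_t=zw+t(Az^2+Bzw+Cw^2).$$
Outside the balls put $F_t=F_0+tG$.

Let $\kappa$ be the root close to $1$ of $\kappa^2-(1+tB)\kappa+t^2AC=0$. It is holomorphic on the ball, and
$$F_t=\kappa f_1f_2,\qquad f_1=z+tCw/\kappa,\qquad f_2=w+tAz/\kappa .$$
For some constant $c>0$ we have $|\partial f_1|\ge c$. Differentiating in $z$ also gives $|\partial f_2|\ge c|t|$. On the other hand, $\bar\partial f_1$ and $\bar\partial f_2$ are $O(|t|^2)$. The zero set of a function with $|\bar\partial f|<|\partial f|$ is a symplectic submanifold \cite{Do}. So both sheets $f_1=0$ and $f_2=0$ are symplectic.

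The sheets intersect along $z=w=0$. Near the centre this is the smooth complex curve $z=0$, $xy=-t^2$. On the rest of the plane $z=0$, the norm of $\partial w$ along this plane is bounded below, while $\bar\partial w=O(|t|^2)$. Hence the intersection is transverse and symplectic, and it converges to $\cD$ as stated. \qed\medskip

This answers Problem 4 of \cite{KK} in the affirmative. For example, take the graph on six vertices that defines a plane quartic with one line attached. For every $m\ge13$ the arrangement $\cP$ can be smoothed outside of this curve symplectically. By Lemma \ref{nak}, this cannot be done algebraically.

\section{Concluding remarks}

\subsection{Small valences}
A stick figure $\cD(\Gamma,\cP)$ is always smoothable when the valences are at most $3$, and smoothability is NP-hard when they are at most $6$. We have not determined where the transition occurs, nor given an upper bound for the complexity.

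\begin{problem}
Can smoothability be decided in polynomial time for graphs with valences at most $4$? Do the problems of Theorem {\rm\ref{hard}} belong to NP?
\end{problem}

\subsection{The converse question}
Our hardness results concern smoothing a given arrangement. They do not cover the opposite direction, which is the subject of Zeuthen's problem and of the first question in \cite{KK}.

\begin{problem}
Is it NP-hard to decide whether a given smooth space curve degenerates to a stick figure, or whether a given surface with ordinary singularities has a complete degeneration?
\end{problem}

\end{document}
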